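# The exact set of two-body correlations of mixed three-qubit states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which triples of two-body sector lengths are compatible with an arbitrary three-qubit state. This proves a conjecture of Shravan, Morelli, Gühne, and Imai, and extends their nonlinear bounds from pure states to all states. Next, we find the exact region of the states that are separable across a given bipartition. We then derive a criterion for genuine multipartite entanglement that needs only two of the three sector lengths and is optimal for these data. Finally, we obtain the exact region for every bound on the rank of the state.

## I. Introduction

The state space of a composite quantum system is too large to be inspected directly [1]. One way to understand it is to map it onto a few quantities with a physical meaning and to ask which values can occur. Sector lengths are well suited for this purpose [2,3]. They quantify the correlations within a group of particles, are invariant under local unitaries, and can be estimated by randomized measurements without a shared reference frame [4].

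Here we treat this problem for the pair correlations of a three-qubit state $\varrho$. For two parties $X,Y\in\{A,B,C\}$, define

$$
T^{XY}_{ij}=\langle\sigma_i^X\sigma_j^Y\rangle_\varrho ,\qquad S_2^{XY}=\|T^{XY}\|^2=\sum_{i,j=1}^3\big(T^{XY}_{ij}\big)^2 .
$$

We work with the *lengths*

$$
x=\sqrt{S_2^{AB}},\qquad y=\sqrt{S_2^{AC}},\qquad z=\sqrt{S_2^{BC}},
$$

and write $S_2=x^2+y^2+z^2$.

Several constraints on these quantities are known. Pure states have $S_2=3$, so all states have $S_2\le3$ by convexity [2,5]. Cheng and Hall showed that the three correlation matrices of a pure state have a common anisotropy [5]. The attainable Bloch lengths of two qubits were characterized in Ref. [3], and separability criteria involving three-body correlations were given in Refs. [2,6].

The closest work is that of Shravan, Morelli, Gühne, and Imai [7]. They proved that pure states obey $x+y-z\le\sqrt3$ and its permutations. They conjectured the same for mixed states, and reported a check for rank two by a maximization over the state parameters. They also gave necessary conditions for separability across a bipartition and for low rank, leaving their optimality open.

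More recent work includes new multiqubit monogamy relations [8] and a complete list of the dimension-independent linear inequalities for the marginal purities of three systems [9]. Inequalities that are linear in the purities cannot imply the conjecture. Indeed, they cannot exclude the point $(S_2^{AB},S_2^{AC},S_2^{BC})=(3/2,3/2,0)$, which violates the conjecture but is the midpoint of two attainable points. To our knowledge, the conjecture has remained open.

In Sec. II we prove the conjecture and describe the set of all attainable lengths. Section III treats separability across a bipartition and genuine multipartite entanglement. Section IV gives the exact rank bounds. The proofs are collected in the Appendices.

## II. Mixed states

Our main result is the following.

**Observation 1.** *Nonnegative numbers $(x,y,z)$ are the lengths of a three-qubit state if and only if $x^2+y^2+z^2\le3$ and*

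$$
x+y-z\le\sqrt3,\qquad x-y+z\le\sqrt3,\qquad -x+y+z\le\sqrt3 . \tag{1}
$$

The proof is given in Appendix A. We denote this set by $\Omega$. In the coordinates $(x,y,z)$ it is convex: it is an octant of a ball, cut by three planes.

We make three remarks. First, the pure-state region of Ref. [7] is the spherical part $S_2=3$ of the boundary of $\Omega$. The proof in Ref. [7] uses the equality of the purities of complementary subsystems, which fails for mixed states. We instead use the Bell basis in which $T^{AB}$ is diagonal. There, $T^{AC}+T^{BC}$ depends only on the triplet block of $AB$, so strong correlations between $A$ and $B$ force $y$ and $z$ to be close.

Second, all of $\Omega$ is reached by adding white noise to states supported on the two-dimensional space

$$
\{a|100\rangle+b|010\rangle+c|001\rangle:\ a+b+c=0\}.
$$

These vectors have total spin $1/2$. The corresponding mixed states have the same pair correlations as unitarily invariant states [10] when their density matrix is real.

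Third, the bound is special to qubits. For three $d$-level systems the natural analogue would be $x+y-z\le\sqrt{d^2-1}$. We show in Appendix A3 that this is false for every $d\ge3$.

## III. Entanglement

A state is separable for $AB|C$ if it can be written as $\sum_a p_a\,\varrho_a^{AB}\otimes\varrho_a^{C}$ with probabilities $p_a$. The other two bipartitions follow by relabeling.

**Observation 2.** *Nonnegative numbers $(x,y,z)$ are the lengths of a state separable for $AB|C$ if and only if*

$$
y^2+z^2\le1+x^2, \tag{2a}
$$

$$
x^2+y^2+z^2\le1+2\big(1-|y-z|\big)^2 . \tag{2b}
$$

The proof is given in Appendix B. Inequality (2a) was found in Ref. [7]. If $C$ is in a pure state, then $y$ and $z$ are the Bloch vector lengths of $A$ and $B$, and (2b) reduces to the two-qubit inequality of Ref. [3]. The new points are that this inequality survives arbitrary mixing over states of $C$, and that no further condition is needed.

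The remaining conditions of Ref. [7] are $y,z\le1$ and $S_2\le3-2\delta(y+z)$, where $\delta=|y-z|$. The first follows from (2a) and (2b). Inequality (2b) reads $S_2\le3-2\delta(2-\delta)$, which is strictly stronger than the second whenever $\delta>0$ and $y,z<1$.

As an example, mix a Bell pair on $AB$ with weight $p$ and a Bell pair on $AC$ with weight $1-p$, leaving the third qubit maximally mixed in each case. The lengths are $(\sqrt3p,\sqrt3(1-p),0)$. Inequality (2b) detects entanglement across $AB|C$ for every $p<1$. The conditions of Ref. [7] do so only for $p<1/2$.

A state is biseparable if it is a mixture of states that are separable for possibly different bipartitions. Otherwise it is genuinely multipartite entangled. Ref. [7] showed that a biseparable state can lie outside all three fixed-partition regions, and left these mixtures without a criterion. We obtain one.

**Observation 3.** *Every biseparable three-qubit state obeys*

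$$
S_2^{AB}+S_2^{AC}+\min\big(S_2^{AB},S_2^{AC}\big)\le3, \tag{3}
$$

*and likewise for any other two pairs. Conversely, any two nonnegative numbers $S_2^{AB},S_2^{AC}$ obeying (3) are attained by a biseparable state.*

The proof is given in Appendix C. It is known that two-body marginals can certify genuine multipartite entanglement [11]. Here two locally invariant numbers suffice. In particular, a state is genuinely multipartite entangled as soon as two of its three lengths exceed one.

A pure state violates one of the inequalities (3) exactly when its two smallest lengths differ. For instance, $(2|100\rangle-|010\rangle-|001\rangle)/\sqrt6$ has $S_2^{AB}=S_2^{AC}=4/3$. Mixed with white noise, it is detected for all visibilities above $\sqrt3/2$.

## IV. Rank bounds

Ref. [7] showed that rank two implies $S_2\ge1$ and that rank three implies $S_2\ge1/3$, and expected that better nonlinear bounds exist. This turns out to be true for rank three and false for rank two. Let

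$$
\ell=x+y+z-2\min(x,y,z)
$$

be the largest of the left-hand sides in (1), and write $(t)_+=\max(t,0)$.

**Observation 4.** *Let $(x,y,z)\in\Omega$.*

1. *The point is attained by a state of rank at most two if and only if $S_2\ge1$.*
2. *It is attained by a state of rank at most three if and only if*

$$
S_2\ge\frac13+\frac12\Big(\ell-\frac1{\sqrt3}\Big)_+^2 . \tag{4}
$$

3. *It is always attained by a state of rank at most four.*

The proof is given in Appendix D. The third statement was already asserted in Ref. [7]. As an example of the second, for $x=y$ and $z=0$, rank three requires $S_2\ge3/8$ instead of $S_2\ge1/3$.

## V. Conclusion

We have found the exact set of two-body sector lengths of three qubits, thereby proving the conjecture of Ref. [7]. We have also found its exact subsets for separability across a bipartition and for bounded rank, and the optimal criterion for genuine multipartite entanglement based on two of the lengths.

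Some questions remain open. For biseparable mixtures, we have determined the two-dimensional projections of the region but not the region itself. We have not treated the three-body sector length as a fourth coordinate for mixed states. Finally, the correct replacement of (1) in higher dimensions is unknown to us.

## Appendix A: Proof of Observation 1

### A1. Necessity

The bound $S_2\le3$ is known [2,5], so we only need to prove (1).

**The Bell frame.** Local unitaries on $A$ and $B$ multiply $T^{AB}$ from the left and right by arbitrary rotations, and leave all lengths unchanged. We can therefore take $T^{AB}$ diagonal.

Let $|e_0\rangle$ be the singlet on $AB$, and put $|e_j\rangle=i\sigma_j^A|e_0\rangle$ for $j=1,2,3$. This is the magic basis [12], up to ordering and phases. Define

$$
\lambda_\mu=\langle e_\mu|\varrho_{AB}|e_\mu\rangle,\qquad \mu=0,1,2,3 .
$$

A Pauli operator on $A$ permutes the Bell states and keeps $T^{AB}$ diagonal, so we may assume that $\lambda_0$ is the largest weight. The operator $\frac14\big(\mathbb 1+\sum_iT_{ii}^{AB}\sigma_i^A\sigma_i^B\big)$ has eigenvalues $\lambda_\mu$. Taking the trace of its square gives

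$$
x^2=4\sum_\mu\lambda_\mu^2-1 . \tag{A1}
$$

Throughout, $(i,j,k)$ denotes a cyclic permutation of $(1,2,3)$. Let $L_{\mu\nu}=i\big(|e_\nu\rangle\langle e_\mu|-|e_\mu\rangle\langle e_\nu|\big)$. From the Pauli algebra and $\sigma_i^B|e_0\rangle=-\sigma_i^A|e_0\rangle$, we get

$$
\sigma_i^A=L_{jk}+L_{i0},\qquad \sigma_i^B=L_{jk}-L_{i0}. \tag{A2}
$$

Introduce the real three-vectors $\mathbf m_{\mu\nu}=\frac12\langle L_{\mu\nu}\otimes\boldsymbol\sigma^C\rangle_\varrho$. By (A2), the $i$th rows of $T^{AC}$ and $T^{BC}$ are

$$
2(\mathbf m_{jk}+\mathbf m_{i0})\quad\text{and}\quad2(\mathbf m_{jk}-\mathbf m_{i0}), \tag{A3}
$$

respectively. For a unit vector $\mathbf n$, the Cauchy–Schwarz inequality gives

$$
|\mathbf n\cdot\mathbf m_{\mu\nu}|\le\Big|\big\langle\,|e_\nu\rangle\langle e_\mu|\otimes\mathbf n\cdot\boldsymbol\sigma\big\rangle_\varrho\Big|\le\sqrt{\lambda_\mu\lambda_\nu}.
$$

Hence $|\mathbf m_{\mu\nu}|^2\le\lambda_\mu\lambda_\nu$, and the triangle inequality yields

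$$
y-z\le\|T^{AC}+T^{BC}\|\le w,\qquad w:=4\sqrt{\lambda_1\lambda_2+\lambda_2\lambda_3+\lambda_3\lambda_1}. \tag{A4}
$$

**The estimate.** By symmetry it suffices to prove $x+y-z\le\sqrt3$ when $x\ge y$. If $x\le\sqrt3/2$, this is immediate. So let $x>\sqrt3/2$, and define

$$
x_0=\frac{4\lambda_0-1}{\sqrt3},\qquad w_0=\frac{4(1-\lambda_0)}{\sqrt3},
$$

which satisfy $x_0+w_0=\sqrt3$. We use three facts.

* We have $w\le w_0$, because $3(\lambda_1\lambda_2+\lambda_2\lambda_3+\lambda_3\lambda_1)\le(\lambda_1+\lambda_2+\lambda_3)^2$.
* By (A1), $2x^2+w^2=8\lambda_0^2+8(1-\lambda_0)^2-2=2x_0^2+w_0^2$.
* Since $\lambda_0$ is the largest weight, $x^2\le4\lambda_0-1=\sqrt3\,x_0$. Thus $x_0>\sqrt3/4$, and so $w_0<3\sqrt3/4<x+x_0$.

Together they give

$$
x-x_0=(w_0-w)\,\frac{w_0+w}{2(x+x_0)}\le w_0-w .
$$

With (A4), we conclude that $x+y-z\le x+w\le x_0+w_0=\sqrt3$. ∎

### A2. Sufficiency

Let $G$ be a Hermitian $3\times3$ matrix of unit trace, indexed by $A,B,C$. Put $t_X=1-2G_{XX}$, so that $t_A+t_B+t_C=1$. We assign lengths to $G$ by

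$$
x^2=t_C^2+8|G_{AB}|^2,\qquad y^2=t_B^2+8|G_{AC}|^2,\qquad z^2=t_A^2+8|G_{BC}|^2 . \tag{A5}
$$

If $G\ge0$, it is a density matrix in the basis $|100\rangle,|010\rangle,|001\rangle$, and (A5) gives the lengths of that state. Indeed, $T^{AB}_{33}=-t_C$, the upper $2\times2$ block of $T^{AB}$ has squared norm $8|G_{AB}|^2$, and the other entries vanish.

Summing (A5) gives $S_2=4\operatorname{tr}G^2-1$. If $\det G=0$, the eigenvalues are $0,\mu,1-\mu$, and $\operatorname{tr}G^2\le1$ is equivalent to $\mu\in[0,1]$. Therefore

$$
\det G=0\ \text{ and }\ S_2\le3\quad\Longrightarrow\quad G\text{ is a state of rank at most two.} \tag{A6}
$$

For real $t_A,t_B,t_C$ with sum one and real $\kappa$, define the Hermitian matrix $G(t,\kappa)$ by $G_{XX}=(1-t_X)/2$ and

$$
G_{AB}=\frac{-t_C+i\kappa}2,\qquad G_{BC}=\frac{-t_A+i\kappa}2,\qquad G_{CA}=\frac{-t_B+i\kappa}2 .
$$

Its rows sum to zero, so its determinant vanishes. Its lengths are given by

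$$
(x^2,y^2,z^2)=(3t_C^2+2\kappa^2,\ 3t_B^2+2\kappa^2,\ 3t_A^2+2\kappa^2). \tag{A7}
$$

Now take $(x,y,z)\in\Omega$ with $x\ge y\ge z$, and suppose first that $x+y+z\ge\sqrt3$. For $u\in[-z,z]$ set

$$
t_A=\frac u{\sqrt3},\quad t_B=\sqrt{\frac{y^2-z^2+u^2}3},\quad t_C=\sqrt{\frac{x^2-z^2+u^2}3},\quad \kappa=\sqrt{\frac{z^2-u^2}2}.
$$

These values satisfy (A7). The sum $t_A+t_B+t_C$ equals $(x+y-z)/\sqrt3\le1$ at $u=-z$, and $(x+y+z)/\sqrt3\ge1$ at $u=z$. It thus equals one for some $u$. By (A6), $G(t,\kappa)$ is then a state of rank at most two with the prescribed lengths.

Any point with $x+y+z<\sqrt3$ is a multiple, by a factor in $[0,1)$, of a point with $x+y+z=\sqrt3$. The latter lies in $\Omega$. White noise scales all three lengths by a common factor, so the former is attained as well. ∎

### A3. Higher dimensions

For local dimension $d$, replace the Pauli matrices by traceless Hermitian operators $g_i$ with $\operatorname{tr}(g_ig_j)=d\,\delta_{ij}$. A maximally entangled pair then has length $\sqrt{d^2-1}$. Consider

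$$
\varrho=\big[(1-\varepsilon)|\phi\rangle\langle\phi|+\varepsilon|01\rangle\langle01|\big]\otimes|0\rangle\langle0|,\qquad|\phi\rangle=\sum_j\sqrt{\pi_j}\,|jj\rangle,
$$

with $\pi_0=1/d+\eta$, $\pi_1=1/d-\eta$, all other $\pi_j=1/d$, and $\eta=\varepsilon^{2/3}$.

Let $a^2=d\operatorname{tr}\varrho_A^2-1$ and $b^2=d\operatorname{tr}\varrho_B^2-1$, with $a,b\ge0$. Then

$$
x^2=d^2\operatorname{tr}\varrho_{AB}^2-1-a^2-b^2,\qquad y=\sqrt{d-1}\,a,\qquad z=\sqrt{d-1}\,b .
$$

As $\varepsilon\to0$, both $a$ and $b$ equal $\sqrt{2d}\,\eta\,(1+o(1))$, while $a^2-b^2=4d\eta\varepsilon(1-\varepsilon)$. It follows that

$$
x+y-z=\sqrt{d^2-1}+\varepsilon\Big(\sqrt{2d(d-1)}-\frac{d^2}{\sqrt{d^2-1}}\Big)+o(\varepsilon).
$$

The coefficient of $\varepsilon$ is positive exactly when $2(1-1/d)(1-1/d^2)>1$, that is, for $d\ge3$.

## Appendix B: Proof of Observation 2

For fixed $x\in[0,\sqrt3]$, let $K_x$ be the set of pairs $(y^2,z^2)$ obeying (2a) and (2b). We first show that $K_x$ is convex. We then write the pair $(y^2,z^2)$ of a separable state as a convex combination of points of $K_x$. The last step is the construction of states.

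### B1. Convexity of $K_x$

For $y\ge z$, inserting $x^2\ge y^2+z^2-1$ into (2b) gives $(1-y)(1+z)\ge0$. Hence (2a) and (2b) imply $y,z\le1$, and therefore $S_2\le3$.

Inequality (2b) is equivalent to

$$
y^2-4y(1+z)+(1+z)(3+z)\ge x^2 \tag{B1}
$$

together with its version with $y$ and $z$ exchanged. For $y\le1$, (B1) means $y\le f(z)$, where

$$
f(z)=2(1+z)-\sqrt{x^2+(1+z)(1+3z)} .
$$

The function $f$ is nonnegative and nondecreasing for $z\ge0$. Moreover, $f(z)\ge z$ exactly when $2z^2\le3-x^2$.

Put $z_*=\min\big(x,\sqrt{(3-x^2)/2}\big)$. Then $f(z_*)=1$ if $x\le1$, and $f(z_*)=z_*\le1$ if $x\ge1$. In particular, $z\le f(z)\le1$ on $[0,z_*]$. A point of $K_x$ with $z\ge z_*$ has $y\le f(z_*)$: for $x\le1$ this is $y\le1$, and for $x\ge1$ it follows from $S_2\le3$. Consequently, with $F(Z)=f\big(\min(\sqrt Z,z_*)\big)^2$,

$$
K_x=\{(Y,Z):\ Y,Z\ge0,\ \ Y+Z\le1+x^2,\ \ Y\le F(Z),\ \ Z\le F(Y)\}.
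$$

It remains to show that $F$ is concave. It is continuous, nondecreasing, and constant for $Z\ge z_*^2$. So it suffices to prove that $zff''+zf'^2-ff'\le0$ for $0<z<z_*$.

Write $y=f(z)$, $m=f'(z)$, and $P=2+2z-y>0$. Differentiating the equality case of (B1) twice gives

$$
Pm=2+z-2y=P-y-z,\qquad Pf''=1-4m+m^2 .
$$

Thus $0\le m\le1$, and

$$
\frac{P}{2yz}\big(zff''+zf'^2-ff'\big)=\frac{1+z}{y}\,m^2-2m-\frac{1-y}{z}.
$$

Since $z\le y\le1$, we have $(1+z)/y\le2+(1-y)/y\le2+(1-y)/z$. As $m^2\le m\le1$, the right-hand side above is nonpositive. Hence $K_x$ is convex.

### B2. Necessity

Use the Bell frame of Appendix A1. By adding white noise and taking a limit, we may assume that all $\lambda_\mu>0$. A separable state can be written as

$$
\varrho=\sum_a|\phi_a\rangle\langle\phi_a|\otimes\frac{\mathbb 1+\mathbf n_a\cdot\boldsymbol\sigma}2,\qquad|\phi_a\rangle=\sum_\mu\sqrt{\lambda_\mu}\,(\alpha_{a\mu}+i\beta_{a\mu})|e_\mu\rangle,
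$$

with unit vectors $\mathbf n_a$, unnormalized $|\phi_a\rangle$, and $\alpha_a,\beta_a\in\mathbb R^4$.

By (A2), the operators $\sigma_i^A$ and $\sigma_i^B$ are purely imaginary in the basis $|e_\mu\rangle$. Since $T^{AB}$ is diagonal, the real part of $\varrho_{AB}$ in this basis is $\operatorname{diag}(\lambda_\mu)$. This means that

$$
\sum_a\big(\alpha_a\alpha_a^T+\beta_a\beta_a^T\big)=\mathbb 1_4 . \tag{B2}
$$

Furthermore, $\mathbf m_{\mu\nu}=\sqrt{\lambda_\mu\lambda_\nu}\,\mathbf N_{\mu\nu}$, where

$$
\mathbf N_{\mu\nu}=\sum_a(\alpha_{a\mu}\beta_{a\nu}-\alpha_{a\nu}\beta_{a\mu})\,\mathbf n_a .
$$

We regard the six pairs $\{\mu,\nu\}$ as the edges of a tetrahedron, and prove two bounds. Their proofs apply to any labeling of the vertices.

**Three edges meeting in a vertex.** Take the vertex $0$, and choose the phase of each $|\phi_a\rangle$ such that $\beta_{a0}=0$. This changes neither (B2) nor the vectors $\mathbf N_{\mu\nu}$. Since $\sum_a\beta_a\beta_a^T\le\mathbb 1_4$, we obtain

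$$
\sum_{j=1}^3|\mathbf N_{0j}|^2=\sum_{c=1}^3\sum_{j=1}^3\Big(\sum_a\beta_{aj}\,\alpha_{a0}n_{ac}\Big)^2\le\sum_{c=1}^3\sum_a\alpha_{a0}^2n_{ac}^2=1 .
$$

**Three edges forming a triangle.** Take the vertices $1,2,3$, and restrict $\alpha_a,\beta_a$ to these components. The matrix with rows $\mathbf N_{23},\mathbf N_{31},\mathbf N_{12}$ is

$$
N=\sum_a(\alpha_a\times\beta_a)\,\mathbf n_a^T .
$$

A common rotation of all $\alpha_a,\beta_a$, and another of all $\mathbf n_a$, preserves $\|N\|$ and the restriction of (B2). So we may assume $N=\|N\|\,Q$, with $Q=\operatorname{diag}(q_1,q_2,q_3)$ and $\sum_iq_i^2=1$.

Let $\Lambda=(\mathbb 1_3-Q^2)/2\ge0$. It has unit trace, and its diagonal entries satisfy $4\Lambda_j\Lambda_k=q_i^2+q_j^2q_k^2\ge q_i^2$. Therefore

$$
\|N\|=\operatorname{tr}(QN)\le\sum_a|Q(\alpha_a\times\beta_a)|\le2\sum_a\big|\sqrt\Lambda\alpha_a\times\sqrt\Lambda\beta_a\big|\le\sum_a\big(\alpha_a^T\Lambda\alpha_a+\beta_a^T\Lambda\beta_a\big)=1 .
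$$

**Convex decomposition.** Choose one edge from each of the three pairs of opposite edges $\{i,0\}$ and $\{j,k\}$. The chosen edges always meet in a vertex or form a triangle. The two bounds thus give

$$
\omega_1+\omega_2+\omega_3\le1,\qquad\omega_i:=\max\big(|\mathbf N_{i0}|^2,|\mathbf N_{jk}|^2\big).
$$

For each $i$ with $\omega_i>0$, set $r=|\mathbf m_{i0}|/\sqrt{\omega_i}$ and $s=|\mathbf m_{jk}|/\sqrt{\omega_i}$. Then

$$
r\le\sqrt{\lambda_0\lambda_i},\qquad s\le\sqrt{\lambda_j\lambda_k}. \tag{B3}
$$

Let $\theta$ be the angle between $\mathbf m_{i0}$ and $\mathbf m_{jk}$. By (A3), the $i$th rows contribute to $(y^2,z^2)$ the pair

$$
\omega_i\left[\frac{1+\cos\theta}2\,\big(4(r+s)^2,\,4(r-s)^2\big)+\frac{1-\cos\theta}2\,\big(4(r-s)^2,\,4(r+s)^2\big)\right].
$$

Hence $(y^2,z^2)$ is a convex combination of points $(y'^2,z'^2)$ with $\{y',z'\}=\{2(r+s),2|r-s|\}$, where $r,s$ obey (B3) for some $i$. The leftover weight $1-\sum_i\omega_i$ is assigned to $r=s=0$.

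We check that every such point lies in $K_x$. By (A1) and (B3),

$$
y'^2+z'^2=8(r^2+s^2)\le4\sum_\mu\lambda_\mu^2=1+x^2 ,
$$

which is (2a). Let $q=\min(\lambda_0+\lambda_i,\lambda_j+\lambda_k)$. Then $|y'-z'|=4\min(r,s)\le2q\le1$, and

$$
x^2+y'^2+z'^2\le4(\lambda_0+\lambda_i)^2+4(\lambda_j+\lambda_k)^2-1=1+2(1-2q)^2\le1+2\big(1-|y'-z'|\big)^2,
$$

which is (2b). Since $K_x$ is convex, $(y^2,z^2)\in K_x$. ∎

### B3. Sufficiency

Let $(x,y,z)$ obey (2a) and (2b), and suppose first that $S_2\ge1$. Write $S_2=1+2(p-q)^2$ with $p+q=1$ and $p\ge q\ge0$. Then (2a) and (2b) become

$$
\tfrac12(y^2+z^2)\le p^2+q^2,\qquad|y-z|\le2q . \tag{B4}
$$

Consider the following separable states of rank at most two, which generalize the two-qubit boundary states of Ref. [3]:

$$
\varrho=p\,|\phi_1\rangle\langle\phi_1|\otimes\frac{\mathbb 1+\mathbf n_1\cdot\boldsymbol\sigma}2+q\,|\phi_2\rangle\langle\phi_2|\otimes\frac{\mathbb 1+\mathbf n_2\cdot\boldsymbol\sigma}2 .
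$$

Here $\mathbf n_1,\mathbf n_2$ are unit vectors, $|\phi_1\rangle=\cos\theta_1|00\rangle+\sin\theta_1|11\rangle$, and $|\phi_2\rangle=\cos\theta_2|01\rangle+\sin\theta_2|10\rangle$.

The vectors $\mathbf r=p\cos(2\theta_1)\,\mathbf n_1$ and $\mathbf s=q\cos(2\theta_2)\,\mathbf n_2$ are arbitrary subject to $|\mathbf r|\le p$ and $|\mathbf s|\le q$. The squared lengths of $\varrho$ are

$$
S_2^{AC}=|\mathbf r+\mathbf s|^2,\qquad S_2^{BC}=|\mathbf r-\mathbf s|^2,\qquad S_2^{AB}=(p-q)^2+2\big(p^2+q^2-|\mathbf r|^2-|\mathbf s|^2\big).
$$

They sum to $1+2(p-q)^2$, so we only need to match $y$ and $z$.

Take vectors $\mathbf y,\mathbf z$ of norms $y,z$, and put $\mathbf r=(\mathbf y+\mathbf z)/2$ and $\mathbf s=(\mathbf y-\mathbf z)/2$. If $\mathbf y$ and $\mathbf z$ are parallel, then $|\mathbf s|\le q$ by (B4). Increase the angle between them until either $|\mathbf s|=q$ or the angle is $\pi/2$. In the first case, $|\mathbf r|^2=(y^2+z^2)/2-q^2\le p^2$ by (B4). In the second case, $|\mathbf r|=|\mathbf s|\le q\le p$. In both cases the point is attained.

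Finally, every point with $S_2=1$ obeys (2a) and (2b). Adding white noise therefore yields all points with $S_2<1$. ∎

## Appendix C: Proof of Observation 3

Write the biseparable state as a mixture, with weights $p_a$, of pure states that are product across some bipartition.

By the Schmidt decomposition, a term that is product across $AB|C$ has a matrix $T^{AB}$ with singular values $(1,c_a,c_a)$ and a matrix $T^{AC}$ with singular values $(s_a,0,0)$, where $c_a^2+s_a^2=1$. Call such terms class I. The terms that are product across $AC|B$ form class II, with the roles of the two matrices exchanged. For a term that is product across $A|BC$, the singular values of both matrices are bounded by $(1,0,0)$. As we only need upper bounds, we count it in class I with $s_a=1$ and $c_a=0$.

Let $p$ be the total weight of class I, and define

$$
u=\sum_{a\in\mathrm I}p_a(1-s_a)\in[0,p],\qquad v=\sum_{a\in\mathrm{II}}p_a(1-s_a)\in[0,1-p].
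$$

Von Neumann's trace inequality [13] states that $\operatorname{tr}(M^TM')\le\mathbf d(M)\cdot\mathbf d(M')$, where $\mathbf d$ is the vector of singular values in decreasing order. It implies $\|\sum_ap_aM_a\|\le|\sum_ap_a\mathbf d(M_a)|$. The triangle inequality for the unit vectors $(c_a,s_a)$ gives $\big(\sum_{a\in\mathrm I}p_ac_a\big)^2\le p^2-(p-u)^2$, and similarly for class II. Hence

$$
S_2^{AB}\le(1-v)^2+4pu-2u^2,\qquad S_2^{AC}\le(1-u)^2+4(1-p)v-2v^2 . \tag{C1}
$$

Assume without loss of generality that $S_2^{AB}\ge S_2^{AC}$. If $u\ge2v$, then (C1) gives

$$
S_2^{AB}+2S_2^{AC}\le3-2v-3v^2-4(1-p)(u-2v)\le3 .
$$

If $u<2v$, then (C1) and $u+v\le1$ give

$$
vS_2^{AB}+uS_2^{AC}\le(u+v)-(2-u-v)(u-v)^2-uv(u+v)\le u+v .
$$

In this case $v/(u+v)>1/3$, and so

$$
\frac{S_2^{AB}+2S_2^{AC}}3\le\frac{vS_2^{AB}+uS_2^{AC}}{u+v}\le1 .
$$

This proves (3).

For the converse, the pure states that are product across $AB|C$ give $(S_2^{AB},S_2^{AC})=(3-2s^2,s^2)$ for all $s\in[0,1]$. With white noise they fill the part of (3) with $S_2^{AB}\ge S_2^{AC}$. Exchanging $B$ and $C$ gives the other part. ∎

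## Appendix D: Proof of Observation 4

Throughout, we assume $x\ge y\ge z$, so that $\ell=x+y-z$.

### D1. Time reversal and rank four

We use the splitting into even and odd correlations under state inversion [14]. Let $\Theta$ be complex conjugation followed by $(i\sigma_2)^{\otimes3}$. It is antiunitary, reverses the sign of every single-qubit Pauli operator, and satisfies $\Theta^2=-\mathbb 1$. For any three real $3\times3$ matrices $T^{XY}$, the operator

$$
H=\sum_{XY\in\{AB,AC,BC\}}\ \sum_{i,j}T^{XY}_{ij}\,\sigma_i^X\sigma_j^Y
$$

commutes with $\Theta$. By Kramers' theorem, it has an orthonormal eigenbasis of the form $|\psi_a\rangle,\Theta|\psi_a\rangle$ with $a=1,\dots,4$. We draw two conclusions.

(i) If the $T^{XY}$ belong to a state $\varrho$, then $\varrho+\Theta\varrho\Theta^{-1}=(\mathbb 1+H)/4$. Thus $\mathbb 1+H\ge0$, and its rank is at most $2\operatorname{rank}\varrho$.

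(ii) Conversely, let $\mathbb 1+H\ge0$, and let $4p_a$ be its eigenvalue on $|\psi_a\rangle$. Then $\sum_ap_a|\psi_a\rangle\langle\psi_a|$ is a state with correlation matrices $T^{XY}$. Its rank is half that of $\mathbb 1+H$.

Together, (i) and (ii) prove the third statement.

### D2. Rank three

Write $\mathbf v=(x,y,z)$ and $\boldsymbol\nu=(1,1,-1)/\sqrt3$. We first show that a point $\mathbf v\in\Omega$ is attained with rank at most three if and only if

$$
\mathbf v\cdot\mathbf v'\ge1\quad\text{for some }\mathbf v'\in\Omega . \tag{D1}
$$

If the rank is at most three, then $\mathbb 1+H$ is singular by (i). Let $\mathbf v'$ be the lengths of a unit vector $|\chi\rangle$ in its kernel. The Cauchy–Schwarz inequality gives $1=-\langle\chi|H|\chi\rangle\le\mathbf v\cdot\mathbf v'$.

Conversely, assume (D1), and take a state with lengths $\mathbf v'$. Choose three matrices with norms $x,y,z$ that are antiparallel to the correlation matrices of this state (arbitrary where the latter vanish). The corresponding $H$ has expectation value $-\mathbf v\cdot\mathbf v'$ in that state, so its lowest eigenvalue is at most $-1$. Since $\mathbf v\in\Omega$, fact (i) provides another triple with the same norms whose lowest eigenvalue is at least $-1$.

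The triples with given norms form a product of eight-dimensional spheres or points, which is connected. Hence there is a triple whose lowest eigenvalue is exactly $-1$. By (ii), it belongs to a state of rank at most three.

**From (D1) to (4).** Observation 1 gives $|\mathbf v'|\le\sqrt3$ and $\boldsymbol\nu\cdot\mathbf v'\le1$. So for every $\mu\in[0,1]$,

$$
1\le\mathbf v\cdot\mathbf v'\le\sqrt3\,|\mathbf v-\mu\boldsymbol\nu|+\mu .
$$

Subtracting $\mu$ and squaring yields $3S_2\ge1+2\mu(\sqrt3\,\ell-1)-2\mu^2$. The choice $\mu=(\sqrt3\,\ell-1)_+/2$ lies in $[0,1]$ and gives (4).

**From (4) to (D1).** If $\ell\le\sqrt{S_2}$, then $\mathbf v'=\sqrt{3/S_2}\,\mathbf v$ lies in $\Omega$, and $\mathbf v\cdot\mathbf v'=\sqrt{3S_2}\ge1$.

Otherwise $\ell>\sqrt{S_2}\ge1/\sqrt3$. Let $\mathbf v_\perp$ be the component of $\mathbf v$ orthogonal to $\boldsymbol\nu$. It is nonzero, because $\mathbf v\ne0$ has nonnegative entries. Put $\mathbf v''=\boldsymbol\nu+\sqrt2\,\mathbf v_\perp/|\mathbf v_\perp|$.

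The numbers $(t_C,t_B,t_A)=(v_1'',v_2'',-v_3'')/\sqrt3$ sum to one, and $|\mathbf v''|^2=3$. By (A6) and (A7), $G(t,0)$ is a state with lengths $\mathbf v'=(|v_1''|,|v_2''|,|v_3''|)$. Finally,

$$
\mathbf v\cdot\mathbf v'\ge\mathbf v\cdot\mathbf v''=\frac\ell{\sqrt3}+\sqrt{2\Big(S_2-\frac{\ell^2}3\Big)}\ge1,
$$

where the last step is a rearrangement of (4). ∎

### D3. Rank two

The necessity of $S_2\ge1$ is known [7]. It also follows from (i): the state $(\mathbb 1+H)/8$ has rank at most four, so its purity $(1+S_2)/8$ is at least $1/4$.

Now let $\mathbf v\in\Omega$ with $S_2\ge1$. Then $z\le1$, and $2(y-z)\le x+y-2z\le\sqrt3$. Thus $h:=1-(y-z)$ lies in $(0,1]$. We distinguish three cases.

**Case 1: $x+y+z\ge\sqrt3$.** The state constructed in Appendix A2 has rank at most two.

**Case 2: $S_2\le1+2h^2$.** Here (2b) holds by assumption, and (2a) holds because $y\le x$ and $z\le1$. The state constructed in Appendix B3 has rank at most two.

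**Case 3: $\Sigma:=x+y+z<\sqrt3$ and $S_2>1+2h^2$.** Let $\mathcal G$ be the set of Hermitian matrices of unit trace that have lengths $\mathbf v$ in the sense of (A5). Such a matrix is specified by three phases and a point of the convex polygon

$$
\{t:\ t_A+t_B+t_C=1,\ |t_A|\le z,\ |t_B|\le y,\ |t_C|\le x\}.
$$

Hence $\mathcal G$ is connected. We show that the determinant is nonnegative at one point of $\mathcal G$ and nonpositive at another.

First take $(t_A,t_B,t_C)=(z,y,x)/\Sigma$. Then $G(t,0)\ge0$ by (A6) and (A7), since $3S_2/\Sigma^2\le3$. Multiply its off-diagonal entries by $\sqrt{(\Sigma^2-1)/2}$, which lies in $[0,1]$ because $1\le\sqrt{S_2}\le\Sigma<\sqrt3$. The result is a convex combination of $G(t,0)$ and its diagonal part, so it is positive semidefinite. By (A5), it belongs to $\mathcal G$.

Next take $(t_A,t_B,t_C)=(-z,y,h)$. This point lies in the polygon, since $3x^2\ge S_2>1+2h^2\ge3h^2$. For the corresponding elements of $\mathcal G$ we have $G_{AC}=G_{BC}=0$, and

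$$
\det G=\frac{y-z}2\left[\frac{(1+z)(1-y)}4-\frac{x^2-h^2}8\right]=\frac{(y-z)(1+2h^2-S_2)}{16}\le0 .
$$

By connectedness, some $G\in\mathcal G$ has $\det G=0$. By (A6), it is a state of rank at most two with lengths $\mathbf v$. ∎
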